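\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Splitting of separatrices for analytic difference equations of arbitrary range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Frenkel--Kontorova chains with ferromagnetic harmonic interactions of finite or infinite range. The potential can be any real analytic function whose derivative has a single-valued continuation to the complex plane, for instance an entire or meromorphic one. We prove that minimizing kinks are always pinned and that the equilibria have positive topological entropy. No parameter is assumed small, the wells may be degenerate, and the equation need not define a dynamical system.

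For finite range and a non-constant periodic potential, we prove that there is no foliation by equilibria at any rational rotation number. Hence the rotation numbers at which the chain slides form a closed nowhere dense set. The proofs rest on a rigidity principle for ferromagnetic networks: a continuous family of localized stable equilibria can exist only if every on-site nonlinearity maps the upper half-plane into itself. Examples show that the hypothesis on the potential cannot be dropped.
\end{abstract}

\section{Introduction}
\subsection{Difference equations of arbitrary range}
Consider the equilibrium equation of a Frenkel--Kontorova chain,
\begin{equation}\label{eq:FK}
\sum_{k\ge1}J_k\,(x_{n+k}+x_{n-k}-2x_n)=V'(x_n),\qquad n\in\Z .
\end{equation}
We always assume that
\[
J_k\ge0,\qquad \sum_k J_k<\infty,\qquad \gcd\{k:J_k>0\}=1 .
\]
The last condition only prevents the chain from decoupling. If the range is a finite number $N$, then \eqref{eq:FK} defines a symplectic map of $\R^{2N}$. If the range is infinite, as for power laws, there is no such map.

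De la Llave and Lomel\'{\i} \cite{LL} constructed stable and unstable manifolds for analytic difference equations, with \eqref{eq:FK} in finite range as a main example. They proposed, as a next step, a variational Melnikov theory that would decide whether these manifolds split. For \eqref{eq:FK} the question is whether a \emph{kink}, that is, an increasing solution joining two wells of $V$, can slide in a continuous family or is pinned by the lattice.

We answer this question without perturbation theory. Call $V$ \emph{admissible} if it is real analytic on $\R$, if $V'$ is not affine, and if $V'$ extends holomorphically to the complement of a closed countable subset of $\C\setminus\R$. This covers polynomial double wells, trigonometric polynomials and smooth periodic meromorphic potentials. For admissible $V$ we prove the following.
\begin{enumerate}
\item For every range, minimizing kinks are pinned and can be concatenated in arbitrary well separated patterns (Theorem~\ref{thm:kinks}).
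\item For finite range and periodic $V$, the separatrices split at every rational rotation number, in the sense that there is no foliation by equilibria (Theorem~\ref{thm:rational}).
\end{enumerate}

The idea is that the condition ``$\im x_n>0$ for all $n$'' obeys a strong maximum principle. If a sliding family is continued into the complex domain, this condition can be lost only at all sites at once. We show that almost every path to the boundary of the continued family ends in this way. Then $x_0$ takes a dense set of values in the upper half-plane $\HH$, and the equation shows that $V'(z)+2z\sum_kJ_k$ maps $\HH$ into itself. This is impossible for admissible $V$.

\subsection{Earlier work and applications}
\subsubsection{Nearest neighbors}
Ushiki \cite{Us} proved that a real analytic map of the plane that extends to an automorphism of $\C^2$ has no saddle connection. This leads to positive entropy for the standard map; see \cite{BW,Ol}. Near the continuum limit there are asymptotic formulas for the exponentially small splitting \cite{Ge,BGM}.

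Ushiki's argument uses that a connection is open in both invariant manifolds, each of which is a copy of $\C$. For range $N\ge2$ these manifolds have dimension $N$. A family of kinks is only a curve in them, and it need not lie on the analytic slow manifold of \cite{LL}. Thus there is no entire curve to work with.

\subsubsection{Propagation failure}
For weak coupling, pinning is classical \cite{Ke}, also in infinite range \cite{BC}. It is not a consequence of discreteness alone, since there are special nonlinearities with sliding kinks \cite{Sp,HPS,HSV}. Our results give pinning at every coupling strength for the sine and $\phi^4$ potentials, with any summable ferromagnetic kernel.

\subsubsection{Sliding and converse KAM theory}
For weak potentials, long-range chains slide at Diophantine rotation numbers \cite{dlL}. In the other direction, Mather \cite{Ma} for twist maps, and Mramor and Rink \cite{MR1,MR2} for finite range, showed that foliations with rational or Liouville rotation number can be destroyed by a suitable smooth perturbation. Such results do not apply to a given potential. Theorem~\ref{thm:rational} applies to every admissible periodic one.

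\subsection{Organization of the paper}
Section~\ref{sec:setup} introduces networks and gives examples. In Section~\ref{sec:linear} we reduce the local problem to one variable. The main theorems are stated in Section~\ref{sec:main}, which also contains the central argument. Degenerate wells are treated in Section~\ref{sec:deg} and the appendix. The results on chains are proved in Sections~\ref{sec:chaos} and~\ref{sec:rational}.

Several tools are borrowed. Positivity of imaginary parts is familiar from vector Dyson equations \cite{AEK}. For Brownian motion in function theory see \cite{Da}. Entropy is obtained from sub- and supersolutions as in \cite{An}. Section~\ref{sec:rational} uses a discrete Weierstrass excess formula and a variant of the almost Schwarz lemma of \cite{dFdM}.

\section{General setup}\label{sec:setup}
\subsection{Networks}
Let $\Lambda$ be a finite or countable set. Let $J_{nm}=J_{mn}\ge0$, with $J_{nn}=0$ and $D_n=\sum_mJ_{nm}$ bounded, and assume that the graph $\{J_{nm}>0\}$ is connected. Put
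\[
(Lu)_n=\sum_mJ_{nm}(u_n-u_m).
\]
Products and inequalities of sequences are termwise, and $e_m$ is the $m$-th unit vector. Connectedness gives the \emph{strong maximum principle}: if $v\ge0$ and $\sum_mJ_{nm}v_m=0$ wherever $v_n=0$, then $v\equiv0$ or $v>0$.

\begin{defi}
A function is single-valued if it is holomorphic outside a closed countable set $E\subset\C$ and commutes with complex conjugation. It is a Pick function if it extends holomorphically to $\HH$ with non-negative imaginary part.
\end{defi}

\begin{remark}\label{rem:pick}
If $F$ is single-valued and $\im F\ge0$ on $\HH\setminus E$, then $F$ is a Pick function, because $E$ is removable for the bounded function $1/(F+i)$. If moreover $E\cap\R=\emptyset$, then $F$ is an entire Pick function that is real on $\R$, and so it is affine.
\end{remark}

We study the equation
\begin{equation}\label{eq:net}
\Phi(u)_n:=(Lu)_n+f_n(u_n)=0,\qquad n\in\Lambda .
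\end{equation}
Here $f_n$ is single-valued, with exceptional set $E_n$, and $f_n(0)=0$. The $f_n$ are assumed holomorphic and uniformly bounded on a fixed disk around $0$. With $F_n(z)=D_nz+f_n(z)$, the equation reads
\begin{equation}\label{eq:F}
F_n(u_n)=\sum_mJ_{nm}u_m .
\end{equation}
We write $a_n=f_n'(0)$ and $A=L+a$.

A real solution $x$ of \eqref{eq:FK} is moved to $u=0$ by taking $J_{nm}=J_{|n-m|}$ and $f_n(z)=V'(x_n+z)-V'(x_n)$. If $V$ is admissible, no $F_n$ is a Pick function, by Remark~\ref{rem:pick}. Periodic configurations give the finite networks $\Z/q\Z$.

\subsection{Stable and pinned equilibria}
\begin{defi}
The equilibrium $u=0$ is
\begin{enumerate}
\item stable if $\langle Au,u\rangle\ge0$ for all real finitely supported $u$;
\item a local minimizer if $\mathcal E(u)=\frac12\langle Lu,u\rangle+\sum_n\int_0^{u_n}f_n\ge0$ for all real finitely supported $u$ with $\|u\|_\infty$ small;
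\item pinned if there are sequences $u^-\le0\le u^+$, with $\|u^\pm\|_\infty$ arbitrarily small, such that $\sup_n\Phi(u^-)_n<0<\inf_n\Phi(u^+)_n$.
\end{enumerate}
\end{defi}

Local minimizers are stable. A pinned equilibrium survives all uniformly small forces, as we will see in Section~\ref{sec:chaos}. At infinity we impose one of two conditions.
\begin{description}
\item[(H)] $a_n$ is bounded below by a positive constant outside a finite set.
\item[(K)] The equilibrium is a strictly increasing solution $x$ of \eqref{eq:FK}, with $V$ admissible, whose limits $\alpha<\beta$ are local minima of $V$.
\end{description}
Condition (H) is automatic on finite networks. Condition (K) allows $V''$ to vanish at $\alpha$ or $\beta$.

\begin{remark}
Suppose that $\psi$ lies between two positive constants and that $A\psi\ge c>0$ outside a finite set. Substituting $u=\psi\tilde u$ and multiplying \eqref{eq:F} by $\psi_n$ gives a network that satisfies (H), with nonlinearities $\psi_nF_n(\psi_nz)$. Taking Perron eigenvectors for $\psi$, this covers heteroclinic solutions between non-degenerate periodic minimizers.
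\end{remark}

\subsection{Explicit examples}
In the first two examples the range is finite and $\eta>0$. Both follow from the addition formulas.

\begin{example}\label{ex:mcm}
Let $t_k=\tanh k\eta$. The sequences $x_n=\tanh(n\eta+s)$ solve \eqref{eq:FK} for every $s$ when
\[
V'(x)+2x\sum_kJ_k=\sum_k\frac{2J_k(1-t_k^2)\,x}{1-t_k^2x^2}.
\]
This is a long-range version of the McMillan map \cite{Mc}. The right side is a rational Pick function, with real poles.
\end{example}

\begin{example}\label{ex:suris}
Let $t_k=\tanh^2(k\eta/2)$. The sequences $x_n=4\arctan e^{n\eta+s}$ solve \eqref{eq:FK} for every $s$ when
\[
V'(x)=4\sum_kJ_k\arctan\frac{t_k\sin x}{1-t_k\cos x}.
\]
This is a long-range version of a map of Suris \cite{Su}. The potential is periodic and real analytic, and $V'$ has only logarithmic branch points. As $\eta\to0$, $\eta^{-2}V'$ tends to a multiple of $\sin x$.
\end{example}

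\begin{example}\label{ex:bog}
Let $g(x)=x+\frac14(1-x^2)$. Every orbit of $g$ in $(-1,1)$ is a kink of zero action for the polynomial Lagrangian $\frac12(x_1-g(x_0))^2$; compare \cite{Sp}. So our results do not extend to arbitrary anharmonic interactions.
\end{example}

\section{Linear analysis}\label{sec:linear}
For a positive sequence $w$, let $c_0(w)$ be the space of complex sequences with $u_n/w_n\to0$ at infinity, with norm $\sup|u_n|/w_n$. For a bounded positive sequence $\rho$, consider the symmetric non-negative kernel
\[
G=\sum_{j\ge0}\big((D+\rho)^{-1}J\big)^j(D+\rho)^{-1}.
\]
By iteration, if $h\ge0$ is bounded and $(L+\rho)h\ge g\ge0$, then
\begin{equation}\label{eq:G}
Gg\le h,\qquad (L+\rho)Gg=g .
\end{equation}

\begin{lemm}\label{lem:weights}
Assume (H) or (K). There are bounded positive sequences $w,\rho$, a non-empty finite connected set $K_0$ outside which $\rho=a$, and constants $c,C,r>0$ such that
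\begin{enumerate}
\item $f_n$ is holomorphic and $|f_n''(z)|\le C\rho_n/w_n$ for $|z|\le rw_n$;
\item $(L+\rho)w\ge c\rho w$;
\item $Ge_m\in c_0(w)$ for every $m$.
\end{enumerate}
\end{lemm}
\begin{proof}
Under (H), take $w=1$, and $\rho=1$ on a large $K_0$. Then (1) and (2) are clear. By \eqref{eq:G} we have $G\rho\le1$, so $Ge_m\in\ell^1$ by symmetry. The case (K) is proved in Section~\ref{sec:deg}.
\end{proof}

We decrease $r$ so that $Cr\le1/2$. Then
\begin{equation}\label{eq:re}
\re f_n'(z)\ge a_n/2>0\qquad(n\notin K_0,\ |z|\le rw_n).
\end{equation}
Let $X=c_0(w)$ and $Y=c_0(\rho w)$. By (2) and \eqref{eq:G}, $|Gg|\le c^{-1}\|g\|_Yw$. By (3) and density, $G$ maps $Y$ into $X$.

The set $U=\{u\in X:u_n\notin E_n\text{ for all }n\}$ is open. By (1), the map $\mathcal N(u)_n=f_n(u_n)-\rho_nu_n$ is holomorphic from $U$ to $Y$. Its derivative is compact, since $(f_n'(u_n)-\rho_n)/\rho_n\to0$. Put
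\[
\Psi(u)=u+G\mathcal N(u).
\]
Then $(L+\rho)\Psi=\Phi$, and $L+\rho$ is injective on $X$ by the maximum principle. So the set $Z$ of solutions of \eqref{eq:net} in $U$ is the zero set of a holomorphic map whose derivative is the identity plus a compact operator. By Lyapunov--Schmidt reduction, \emph{$Z$ is locally an analytic subset of a finite-dimensional submanifold of $X$}.

\begin{lemm}\label{lem:pos}
Let $u\in U$ and let $K\supset K_0$ be finite. Suppose that $|u_n|\le rw_n$ and $\Phi(u)_n=0$ for $n\notin K$. If $\im u>0$ on $K$, then $\im u>0$ everywhere. In particular, $Z^+=\{u\in Z:\im u>0\}$ is open in $Z$.
\end{lemm}
\begin{proof}
Let $v=\im u$. Outside $K$ we have $(Lv)_n+\im f_n(u_n)=0$, and the second term has the sign of $v_n$ by \eqref{eq:re}. Hence $v$ has no negative minimum. Since it tends to zero, $v\ge0$. A zero of $v$ would spread to its neighbors until it reached $K$.
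\end{proof}

From now on we assume that $u=0$ is stable, and we fix a site $o\in K_0$.

\begin{lemm}\label{lem:mp}
If $u\in X$ is real, $u_o\ge0$ and $(Au)_n=0$ for $n\ne o$, then $u\ge0$.
\end{lemm}
\begin{proof}
The sequence $z=(-u-\varepsilon)_+$ has finite support, which does not contain $o$. On this support $Lz\le-Lu$, so $Az\le-\varepsilon a$. Since $a>0$ outside $K_0$, we get $\langle Az,z\rangle\le C\varepsilon$. By stability, $|(Az)_m|^2\le A_{mm}\langle Az,z\rangle\to0$ as $\varepsilon\to0$. Thus $(-u)_+$ is in the kernel of $A$. It vanishes at $o$, so it vanishes everywhere.
\end{proof}

\begin{prop}\label{prop:red}
There are holomorphic functions $u(s)\in X$ and $b(s)\in\C$, defined for small $s$, real for real $s$ and vanishing at $0$, with
\[
\Phi(u(s))=b(s)e_o,\qquad u_o(s)=s .
\]
Near $0$, $Z=\{u(s):b(s)=0\}$. Moreover $u'(0)>0$, $\im u(s)>0$ for $\im s>0$, and $u'(s)\ge0$ for real $s$.
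\end{prop}
\begin{proof}
Consider the map $(u,b)\mapsto(\Psi(u)-bGe_o,\,u_o)$. Its derivative at $0$ is the identity plus a compact operator, and it is injective by Lemma~\ref{lem:mp}. The inverse function theorem gives $u(s)$, $b(s)$ and the description of $Z$.

Lemma~\ref{lem:mp} and the strong maximum principle give $u'(0)>0$. So $\im u(s)>0$ on $K_0$ for small $s\in\HH$, and Lemma~\ref{lem:pos} extends this to all sites. The last claim follows.
\end{proof}

\section{Rigidity of sliding families}\label{sec:main}
\subsection{Statement of the main theorems}

\begin{theo}\label{thm:main}
Let $u=0$ be a stable equilibrium of \eqref{eq:net} that satisfies (H) or (K). Suppose that at least one $F_n$ is not a Pick function. Then $u=0$ is isolated among the solutions in $X$. If it is a local minimizer, it is pinned.
\end{theo}

\begin{theo}\label{thm:kinks}
Let $V$ be admissible. Let $\alpha<\beta$ be local minima with $V(\alpha)=V(\beta)$ and $V>V(\alpha)$ on $(\alpha,\beta)$. For couplings of any range, the following hold.
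\begin{enumerate}
\item There is a kink from $\alpha$ to $\beta$ that is a local minimizer. Every such kink is pinned.
\item There is no continuous non-decreasing function $P$, with limits $\alpha$ and $\beta$, such that $x_n=P(n+s)$ solves \eqref{eq:FK} for all $s\in\R$.
\item For each $\varepsilon>0$ there are $\delta>0$ and $R\in\mathbb N$ with the following property. Let $\sigma\in\{\alpha,\beta\}^\Z$ have its jumps at least $R$ apart. Let $Q:[\alpha-\varepsilon,\beta+\varepsilon]^\Z\to[-\delta,\delta]^\Z$ be continuous in the product topology. Then $Lx+V'(x)=Q(x)$ has a solution with $|x_n-\sigma_n|<\varepsilon$ at all sites at distance at least $R/4$ from the jumps.
\end{enumerate}
In particular, the shift has positive topological entropy on a compact invariant set of solutions of \eqref{eq:FK}.
\end{theo}

Every admissible periodic potential has such a pair $\alpha,\beta$. The perturbation $Q$ may contain anharmonic or antiferromagnetic interactions.

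Now let $V$ have period $1$. A \emph{foliation with rotation number $\omega$} is a family of real solutions $x(s)$, $s\in\R$, such that each $x_n$ is an increasing homeomorphism of $\R$, the family is invariant under the shift and under $x\mapsto x+1$, and $|x_n(s)-x_0(s)-n\omega|\le1$. For nearest neighbors this is a rotational invariant circle.

\begin{theo}\label{thm:rational}
Let $V$ be admissible and periodic, and let the range be finite. Then there is no foliation with rational rotation number. The rotation numbers of foliations form a closed nowhere dense set.
\end{theo}

For irrational rotation numbers outside this set there is no continuous hull function, so the Aubry--Mather set is a Cantor set.

\begin{remark}
Example~\ref{ex:mcm} shows that the exception for Pick functions is needed. Example~\ref{ex:suris} shows that real analyticity of $V$ is not enough in Theorems~\ref{thm:kinks} and~\ref{thm:rational}. By \cite{dlL}, irrational foliations can exist.
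\end{remark}

\subsection{The complexified family}\label{sec:surface}
Suppose that $b\equiv0$ in Proposition~\ref{prop:red}. Then $Z$ is a smooth curve near $0$. The irreducible component of the complex space $Z$ through $0$ is closed and of pure dimension one. Its normalization is a connected Riemann surface $S$, with a proper finite-to-one holomorphic map $\nu:S\to Z$; see \cite{GR}.

Fix a small $s_0>0$. Let $S^+$ be the component of the open set $\nu^{-1}(Z^+)$ that contains the point over $u(is_0)$. The function $u_o$ is non-constant and takes values in $\HH$. So the universal covering of $S^+$ is a map $\pi$ from the unit disk $\DD$. We put $z=\nu\circ\pi$, normalized by $z(0)=u(is_0)$. Each $z_n$ is non-constant, because $u_n'(0)>0$.

\begin{lemm}\label{lem:exit}
Let $\gamma$ be a path in $\DD$ that tends to $\partial\DD$. If $z\circ\gamma$ converges in $X$ to a point $u^*\in U$, then $u^*$ is real.
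\end{lemm}
\begin{proof}
We have $u^*\in Z$ and $\im u^*\ge0$. Since $\nu$ is proper with finite fibers, $\pi\circ\gamma$ converges in $S$. If $u^*\in Z^+$, the limit is in $S^+$. Then $\pi\circ\gamma$ ends in an evenly covered disk and $\gamma$ converges in $\DD$, a contradiction. So some $u_n^*$ is real. Wherever $u^*_n$ is real, so is $F_n(u_n^*)$. By \eqref{eq:F} and the strong maximum principle, $\im u^*=0$.
\end{proof}

\subsection{Convergence along Brownian paths}
Let $B_t$, $t<\tau$, be Brownian motion in $\DD$, started at $0$ and stopped at the boundary. We write $z_n(t)=z_n(B_t)$ and $v_n(t)=\im z_n(t)>0$.

By L\'evy's theorem, $z_n(t)$ is a time change of a planar Brownian motion $W^n$, stopped no later than its first visit to $\R$. So it converges almost surely. The limit is not in $E_n$, because $W^n$ avoids any given countable set. It remains to control all coordinates at once.

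\begin{lemm}\label{lem:mart}
Let $\lambda,\mu$ be positive sequences with $\sum_n\lambda_nv_n(0)/\mu_n^2<\infty$. Suppose that $\sup_{t,n}v_n(t)/\lambda_n<\infty$ almost surely. Then almost surely
\[
\sum_n\mu_n^{-2}\sup_t|z_n(t)-z_n(0)|^2<\infty ,
\]
and therefore $z(t)-z(0)$ converges in $c_0(\mu)$.
\end{lemm}
\begin{proof}
For large $M$, stop at the first time $\tau_M\le\tau$ at which some $v_n$ exceeds $M\lambda_n$. Then $v_n$ is a martingale with values in $[0,M\lambda_n]$, so $\mathbb E\,v_n(\tau_M)^2\le M\lambda_nv_n(0)$. The real and imaginary parts of $z_n$ have the same quadratic variation. By Doob's inequality,
\[
\mathbb E\sup_{t<\tau_M}|z_n(t)-z_n(0)|^2\le8M\lambda_nv_n(0).
\]
Divide by $\mu_n^2$ and sum over $n$. Almost surely $\tau_M=\tau$ for some integer $M$.
\end{proof}

\begin{prop}\label{prop:conv}
If $s_0$ is small, then $z(t)$ converges in $X$ almost surely.
\end{prop}
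\begin{proof}
Assume (H); the case (K) is in Section~\ref{sec:deg}. By \eqref{eq:re}, $\im f_n(z_n(0))\ge cv_n(0)$ outside a finite set $K$. Sum the imaginary part of \eqref{eq:net} over the finite set $\{n:v_n(0)>\varepsilon\}$. The contribution of $Lv(0)$ is non-negative. Letting $\varepsilon\to0$, we get
\[
c\sum_{n\notin K}v_n(0)\le\sum_{n\in K}|\im f_n(z_n(0))|<\infty .
\]
So $\sum_n\im z_n$ is a positive harmonic function on $\DD$, and it is almost surely bounded along $B_t$. Apply Lemma~\ref{lem:mart} with $\lambda=\mu=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\emph{Isolation.} Suppose that $b\equiv0$. By Proposition~\ref{prop:conv} and Lemma~\ref{lem:exit}, each $z_n(t)$ almost surely has a real limit. So it traces the whole path of $W^n$ up to its first visit to $\R$. This path meets any given open subset of $\HH$ with positive probability. Hence $z_n(\DD)$ is dense in $\HH$. By \eqref{eq:F}, $\im F_n\ge0$ on $z_n(\DD)$. By Remark~\ref{rem:pick}, every $F_n$ is a Pick function, contrary to the hypothesis. Thus $0$ is an isolated zero of $b$.

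\emph{The sign of $b$.} Let $u=0$ be a local minimizer. For small $s>0$, the sequence $y(s)=(u(s)-\varepsilon)_+$ has finite support. On this support $Ly\le Lu$. By \eqref{eq:re}, $\Phi(y)\le\Phi(u)$ there, up to an error $O(\varepsilon)$ at the sites of $K_0$. Since $u'\ge0$,
\[
0\le\mathcal E(y(s))=\int_0^s\langle\Phi(y),y'\rangle\le\int_\varepsilon^sb+O(\varepsilon).
\]
So $\int_0^sb\ge0$, and hence $b(s)>0$ for small $s>0$. In the same way $b(s)<0$ for small $s<0$.

\emph{Barriers.} Fix a small $s>0$. Then $u(s)>0$ and $\Phi(u(s))\ge0$, with strict inequality at $o$. Lower the sequence slightly at a site where $\Phi>0$. This keeps $\Phi$ positive there, raises it strictly at the neighbors, and changes nothing else. Repeating this through the connected set $K_0$, we get $\tilde u\in X$, $\tilde u>0$, with $\Phi(\tilde u)\ge0$ everywhere and $\Phi(\tilde u)>0$ on $K_0$.

Put $u^+=\tilde u+\varepsilon$, with $\varepsilon>0$ small. Then $\Phi(u^+)>0$ on $K_0$. Outside $K_0$,
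\[
\Phi(u^+)_n\ge f_n(\tilde u_n+\varepsilon)-f_n(\tilde u_n).
\]
The right side has a positive lower bound. Under (H) this follows from \eqref{eq:re}. Under (K) it holds because $V'$ is strictly increasing near $\alpha$ and $\beta$, and $K_0$ is large. The construction of $u^-$ is the same. \qed

\section{Degenerate wells}\label{sec:deg}
We complete the proofs under (K). Let $\mathcal D$ be the set of those wells $\alpha,\beta$ at which $V''=0$. If $\mathcal D=\emptyset$, then (H) holds. Otherwise put
\[
\ell_n=x_{n+1}-x_n,\qquad w_n=\min\{\operatorname{dist}(x_n,\mathcal D),\ (\beta-\alpha)/2\}.
\]
We write the estimates for $\alpha\in\mathcal D$; those at $\beta$ follow by reflection. Let $y=x-\alpha$. Then $V'(\alpha+t)=ct^\kappa(1+O(t))$, with $c>0$ and $\kappa\ge3$ odd.

The next lemma says that a positive solution of an almost harmonic equation cannot concentrate on a few sites. It is proved in the appendix.

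\begin{lemm}\label{lem:spread}
Let $T_\varepsilon=\{m:y_m<2\varepsilon\}$. There are $C_0,C$ with the following property. Let $\varepsilon$ be small and $\mu\ge C_0\varepsilon^2$. Let $v\ge0$ be bounded, with $(L+\mu)v\ge0$ on $T_\varepsilon$. Then
\[
v_n\le C\sqrt\mu\sum_{m\in T_\varepsilon}v_m\qquad\text{whenever }y_n\le\varepsilon .
\]
\end{lemm}

Pick $k$ with $J_k>0$. By \eqref{eq:FK}, $J_ky_{m+1}\le J_ky_{m+k}\le Cy_m$. Also $(L+\tilde a)\ell=0$, where $\tilde a_m$ is the mean of $V''$ on $[x_m,x_{m+1}]$. So $\tilde a\le C\varepsilon^2$ on $T_\varepsilon$, and $\sum_{T_\varepsilon}\ell_m\le C\varepsilon$. The lemma with $\varepsilon=y_n$ gives $\ell_n\le Cy_n^2$. Consequently
\begin{equation}\label{eq:ell}
\ell_n/w_n\to0,\qquad \tilde a_n/a_n\to1\quad(|n|\to\infty),\qquad\sum_n\ell_nw_n^{-3/4}<\infty .
\end{equation}
For the last claim, compare the sum with $\int_0^1t^{-3/4}dt$. At a non-degenerate end all three claims are clear.

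\begin{proof}[Proof of Lemma~\ref{lem:weights} under (K)]
We claim that $Lw\ge-aw/2$ for large $|n|$. Near $\alpha\in\mathcal D$ we have $w_n=y_n$, while $w\le y$ everywhere. So
\[
(Lw)_n\ge(Ly)_n=-V'(x_n)=-(\kappa^{-1}+o(1))\,a_nw_n .
\]
At a non-degenerate end $w$ takes its maximum, so $Lw\ge0$.

Let $h=\sqrt{\ell w}$. It belongs to $c_0(w)$ by \eqref{eq:ell}. By the inequality of the means,
\[
\frac{Lh}h\ge\frac12\Big(\frac{L\ell}\ell+\frac{Lw}w\Big)\ge-\Big(\frac34+o(1)\Big)a .
\]
Take $K_0$ large, and $\rho$ large on $K_0$. Then $(L+\rho)w\ge\rho w/2$ and $(L+\rho)h>0$ everywhere. This gives (2), and (3) by \eqref{eq:G}. Property (1) follows from the expansion of $V'$ at the wells.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conv} under (K)]
For small $s_0$ we have $u(s_0)\le\ell$. Indeed, $\ell$ solves \eqref{eq:net}, and the difference $\ell-u(s_0)$ is positive on $K_0$ and tends to zero. It has no negative minimum outside $K_0$, because $V'$ is increasing near the wells.

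We use Robertson's formula \cite[\S2.8]{Du}. A holomorphic function on $\DD$ that vanishes at $0$, is real on $(-1,1)$ and maps the upper half-disk into $\HH$ has the form $\int_{-1}^1\zeta(1-2t\zeta+\zeta^2)^{-1}dm(t)$, with $m\ge0$. Applied to $u_n(2s_0\zeta)$, this gives
\[
v_n(0)\le|u_n(is_0)|\le3u_n(s_0)\le3\ell_n .
\]
By \eqref{eq:ell}, $\sum_nw_n^{-3/4}\im z_n$ is then a positive harmonic function. It is almost surely bounded along $B_t$, and Lemma~\ref{lem:mart} applies with $\lambda=\mu=w^{3/4}$. So almost surely there is $M$ such that, for all $t$,
\[
\sum_nw_n^{-3/4}v_n(t)\le M,\qquad|z(t)|\le Mw^{3/4}.
\]

We now improve this estimate. Let $\alpha\in\mathcal D$ and let $\varepsilon=y_n$ be small. On $T_\varepsilon$ the points $x_m+z_m(t)$ are within $C_M\varepsilon^{3/4}$ of $\alpha$. Since $V''(\alpha+\zeta)=O(\zeta^2)$, we get $|\im f_m(z_m(t))|\le C_M\varepsilon^{3/2}v_m(t)$ there. Also $\sum_{T_\varepsilon}v_m(t)\le M(2\varepsilon)^{3/4}$. Lemma~\ref{lem:spread} gives
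\[
v_n(t)\le C_Mw_n^{3/2}.
\]
The same bound is immediate where $w_n$ is bounded below. Since $\sum_nv_n(0)w_n^{-1/2}<\infty$, Lemma~\ref{lem:mart} applies again, now with $\lambda=w^{3/2}$ and $\mu=w$. This is convergence in $X$.
\end{proof}

\section{Kinks and chaos}\label{sec:chaos}
We prove Theorem~\ref{thm:kinks}. Normalize $V(\alpha)=0$.

\subsection{Existence of a minimizing kink}
First truncate the couplings to a finite range, and let
\[
H(x)=\sum_n\Big(\tfrac12\sum_kJ_k(x_{n+k}-x_n)^2+V(x_n)\Big).
\]
Minimize $H$ over the sequences in $[\alpha,\beta]$ that equal $\alpha$ for $n<-M$ and $\beta$ for $n>M$. Take a minimizer $x$ with $\sum_{|n|\le M}x_n$ least, and put $x'_n=x_{n+1}$. We have $H(x\wedge x')+H(x\vee x')\le2H(x)$. Both $x\wedge x'$ and a shift of $x\vee x'$ are competitors. So $x\wedge x'$ is a minimizer, and $x\le x'$.

Shift so that $x_0\le(\alpha+\beta)/2\le x_1$, and let $M\to\infty$ along a subsequence. By Fatou's lemma, the energy of the limit is at most the infimum of the minima. So the limit joins $\alpha$ to $\beta$. Cutting off tails shows that it minimizes under finitely supported variations within $[\alpha,\beta]$.

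Now remove the truncation along a subsequence. The limit $x$ is non-decreasing and has the same minimizing property. So does the constant sequence $\alpha'=\lim_{n\to-\infty}x_n$. Replacing $\alpha'$ by $\alpha$ on $M$ consecutive sites gains $MV(\alpha')$ and costs at most $C\sum_kJ_k\min(k,M)=o(M)$. Hence $\alpha'=\alpha$. Likewise the other limit is $\beta$.

Truncating a small variation to $[\alpha,\beta]$ does not raise the energy. So $x$ is a local minimizer and solves \eqref{eq:FK}. It is strictly increasing by the strong maximum principle. Theorem~\ref{thm:main} gives (1).

Let $y^\pm=x+u^\pm$ be the barriers of Section~\ref{sec:proof}. Their limits are $\alpha\pm\varepsilon'$ and $\beta\pm\varepsilon'$ for some $\varepsilon'>0$, and $\pm(Ly^\pm+V'(y^\pm))\ge2\delta>0$.

\subsection{Absence of a continuous profile}
Suppose that $P$ exists, and choose the barrier with $y_0^+<\beta$. The continuous function $\sup_n(P(n+s)-y_n^+)$ is negative for $s\ll0$ and positive for $s\gg0$. At a zero of this function the supremum is attained. A solution then touches the strict supersolution $y^+$ from below, which is impossible. This proves (2).

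\subsection{Gluing}
Define $y_n^{\sigma,\pm}$ by the translate or mirror image of $y^\pm$ centered at the jump of $\sigma$ nearest to $n$. If $\sigma$ is constant, use $\sigma\pm\varepsilon'$. On each window $[n-R/4,n+R/4]$, this sequence differs from a single copy of $y^\pm$ by $o(1)$ as $R\to\infty$, uniformly in $n$ and $\sigma$. Sites outside the window contribute $O(\sum_{k>R/4}J_k)$ to the equation at $n$. So for large $R$,
\[
\pm\big(Ly^{\sigma,\pm}+V'(y^{\sigma,\pm})\big)\ge\delta,\qquad y^{\sigma,-}\le y^{\sigma,+}.
\]

For small $\theta>0$, the map $y\mapsto y-\theta(Ly+V'(y))$ preserves order on the box $[y^{\sigma,-},y^{\sigma,+}]$. Hence $y\mapsto y-\theta(Ly+V'(y)-Q(y))$ maps the box into itself. It has a fixed point by the Schauder--Tychonoff theorem. Taking $u^\pm$ small and then $R$ large, we obtain (3).

Finally, take $Q=0$, $\varepsilon<(\beta-\alpha)/4$, and all patterns that are constant on the blocks $[jR,(j+1)R)$. This gives entropy at least $(\log2)/R$. \qed

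\section{Rational rotation numbers}\label{sec:rational}
We prove Theorem~\ref{thm:rational}. Let $N$ be the range and $F(z)=V'(z)+2z\sum_kJ_k$. Then \eqref{eq:FK} reads $F(x_n)=\sum_mJ_{nm}x_m$. We write $F[z,\tilde z]$ for the divided difference, and $\asymp$ for equality up to bounded positive factors.

The difference $d\ge0$ of two ordered real solutions satisfies $\sum_mJ_{nm}d_m\le Cd_n$. This gives the Harnack inequality $d_{n\pm1}\le Cd_n$. So the maps $x_0\mapsto x_n$ of all foliations are bi-Lipschitz with constant $C^{|n|}$. By the Arzel\`a--Ascoli theorem, the set of their rotation numbers is closed. It remains to exclude $\omega=p/q$.

Suppose that such a foliation exists. The map $(Tx)_n=x_{n+q}-p$ acts monotonically on the leaves, with bounded orbits, so it fixes some of them. If it fixed all, we would have a non-isolated equilibrium of the network $\Z/q\Z$. Difference quotients of leaves would give a positive null vector of $A$, so this equilibrium would be stable. This contradicts Theorem~\ref{thm:main}.

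Hence there are fixed leaves $y^-<y^+$ with no fixed leaf between them. After reflecting $n$ if necessary, we parameterize the leaves between them by $s\in\R$, so that $Tx(s)=x(s+1)$. Put
\[
x=x(0),\qquad\ell=x(1)-x(0),\qquad d=y^+-x .
\]
Then $d_{n+q}=d_n-\ell_n$, and $\sum_n\ell_n<\infty$. The difficulty is that the periodic states $y^\pm$ may be degenerate. We study the end $n\to+\infty$. The other end is symmetric.

\subsection{Decay of the leaves}
\begin{lemm}\label{lem:decay}
One of the following holds.
\begin{enumerate}
\item There are $\lambda>0$ and a $q$-periodic $\psi>0$ with $(L+V''(y^+))\psi=\lambda\psi$.
\item $\ell_m\le C\ell_n$ for $m\ge n\ge0$, and $\ell_{n+q}/\ell_n\to1$ as $n\to+\infty$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $Tz=z$ and $y^-<z<y^+$. Define $s_n$ by $z_n=x_n(s_n)$, so that $s_{n+q}=s_n-1$. Put
\[
\mathcal B(z)=\sum_{n=0}^{q-1}\sum_{m>n}J_{nm}\int_{s_n}^{s_m}\big(x_n(s)-z_n\big)\,dx_m(s).
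\]
Then
\[
\partial\mathcal B/\partial z_n=\sum_mJ_{nm}\big(x_m(s_n)-z_m\big)=(Lz)_n+V'(z_n).
\]
So $\mathcal B$ is, up to a constant, the energy per period. In particular it extends analytically to $\R^q$.

By Harnack's inequality, each integral is $\asymp(x_n(s_m)-x_n(s_n))^2$. It follows that
\[
\inf\{\mathcal B(z):z_0=x_0(s)\}\asymp\big(x_0(s+1)-x_0(s)\big)^2 .
\]
For the lower bound, join $0$ to $-q$ by a fixed path of bonds. For the upper bound, take $s_0=\dots=s_{q-1}=s$. Letting $s\to\infty$ in this choice shows also that $\mathcal B(y^+)=0$.

The infimum is a positive bounded subanalytic function of $z_0$. Hence it is $\asymp$ a power of $y_0^+-z_0$ near $y_0^+$; see \cite{BM}. Therefore $\ell_n\asymp d_n^\gamma$ for $n\ge0$, and $\gamma\ge1$ because $\ell\le d$.

Suppose that $\gamma=1$. Let $\psi$ be the Perron eigenvector of the Hessian of $\mathcal B$ at $y^+$. Then $\mathcal B(y^+-t\psi)\ge ct^2$ for small $t>0$, which gives (1).

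Suppose that $\gamma>1$. The first part of (2) follows from $d_{n+q}\le d_n$ and Harnack's inequality. Also $d_{n+q}/d_n\to1$. Let $n\to\infty$ through multiples of $q$. Along subsequences, $d_{n+\cdot}/d_n$ tends to a positive periodic solution $\psi$ of the equation linearized at $y^+$, and $\ell_{n+\cdot}/\ell_n$ tends to a bounded solution. Their quotient is bounded and harmonic for the conductances $J_{nm}\psi_n\psi_m$. Bounded conductances of finite range on $\Z$ are recurrent, so the quotient is constant. This gives the second part.
\end{proof}

\subsection{Large stable manifolds}
\begin{lemm}\label{lem:tail}
For every $R\ge1$ there are $M>2N$, a polydisk $\Delta\subset\C^I$, where $I=\{M-N<n\le M\}$, and holomorphic functions $z_n:\Delta\to\C$, $n>M$, such that:
\begin{enumerate}
\item $\Delta$ contains the set $\{|z_n-x_n(s)|\le R\ell_n,\ n\in I\}$ for each $s\in[0,1]$;
\item the extended sequence solves \eqref{eq:FK} for $n>M$, and it equals $x(s)$ when the data are those of $x(s)$, $s\in[0,1]$;
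\item the extension is real for real data, and $\im z\ge0$ on $I$ implies $\im z_n\ge0$ for $n>M$.
\end{enumerate}
\end{lemm}
\begin{proof}
We first find $M$ and a bounded sequence $r_n\ge20R\ell_n$, $n>M-N$, with the following property. If $|z-x|\le r$ and $|\tilde z-x|\le r$, there is $h$ with $r/2\le h\le2r$ such that
\begin{equation}\label{eq:super}
\sum_mJ_{nm}h_m\le|F[z_n,\tilde z_n]|\,h_n,\qquad\re F[z_n,\tilde z_n]>0,
\end{equation}
at each $n>M$ where both sequences solve \eqref{eq:FK}. In case (1) of Lemma~\ref{lem:decay}, take $h=r$ to be a small multiple of $\psi$, and $M$ large.

In case (2), consider the function
\[
g(t,\tilde t,\theta)=\sqrt{(1-|t|^2)(1-|\tilde t|^2)\,\theta},\qquad t,\tilde t\in\C,\quad1\le\theta\le2 .
\]
Its Hessian is negative definite at $t=\tilde t=0$. Fix $\eta>0$ so that $g$ is concave, with values in $[1/2,2]$, for $|t|,|\tilde t|\le2\eta$. Take an integer $k\ge40R/\eta$, and write $x(\pm k)=c\pm\varrho$. By Lemma~\ref{lem:decay}, $\varrho_n/\ell_n\to k$ and $(x_n-c_n)/\varrho_n\to0$. Put
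\[
r=\eta\varrho,\qquad t=(z-c)/\varrho,\qquad\tilde t=(\tilde z-c)/\varrho .
\]
For large $M$ we have $r\ge20R\ell$ and $|t|,|\tilde t|\le2\eta$.

Let $\phi_n=F[x_n(-k),x_n(k)]=\sum_mJ_{nm}\varrho_m/\varrho_n$. It is bounded below by Harnack's inequality. The numbers $\pi_{nm}=J_{nm}\varrho_m/(\phi_n\varrho_n)$ are transition probabilities, and \eqref{eq:FK} becomes
\[
\sum_m\pi_{nm}t_m=\Theta_n(t_n),\qquad\Theta_n(t)=t+\nu_n(t^2-1)+O(\varrho_n^2).
\]
Here $\Theta_n$ is $F$ rescaled affinely so as to fix $\pm1$, and $\nu_n=O(\varrho_n)$ is real. Hence
\begin{align*}
1-|\Theta_n(t)|^2&=(1-|t|^2)\big(1+2\nu_n\re t+O(\varrho_n^2)\big),\\
F[z_n,\tilde z_n]/\phi_n&=1+\nu_n(t_n+\tilde t_n)+O(\varrho_n^2).
\end{align*}
Suppose that $1\le\theta\le2$ and $\sum_m\pi_{nm}\theta_m=\theta_n-C_1\varrho_n^2$ for $n>M$. By Jensen's inequality and these two expansions,
\[
\sum_m\pi_{nm}\,g(t_m,\tilde t_m,\theta_m)\le\frac{|F[z_n,\tilde z_n]|}{\phi_n}\,g(t_n,\tilde t_n,\theta_n)\,(1+C\varrho_n^2)\big(1-\tfrac14C_1\varrho_n^2\big).
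\]
With $C_1=4C$, the sequence $h=r\,g(t,\tilde t,\theta)$ satisfies \eqref{eq:super}.

To construct $\theta$, let $\mathcal G$ be the Green function on $\{n>M\}$ of the conductances $J_{nm}\varrho_n\varrho_m$. We have $\mathcal G(n,m)\le\mathcal G(m,m)$, which is the effective resistance from $m$ to $I$. A decreasing path and Lemma~\ref{lem:decay} bound it by $Cm/\varrho_m^2$. So
\[
\theta_n=1+C_1\sum_{m>M}\mathcal G(n,m)\phi_m\varrho_m^4\le1+C\sum_{m>M}m\varrho_m^2 .
\]
The sequence $\varrho$ is summable, and $m\varrho_m$ is bounded by Lemma~\ref{lem:decay}. Hence $\theta\le2$ for large $M$. This proves \eqref{eq:super}.

Now fix $M'>M$. Consider solutions on $M<n\le M'$ with $|z-x|\le r$ and $z=x$ beyond $M'$. For two of them, \eqref{eq:super} shows that $|z-\tilde z|/h$ is subharmonic for the conductances $J_{nm}h_nh_m$. Therefore
\begin{equation}\label{eq:lip}
\sup_n|z_n-\tilde z_n|/r_n\le4\max_{n\in I}|z_n-\tilde z_n|/r_n .
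\end{equation}
The same argument with $\tilde z=z$ shows that the linearized problem is injective.

Let $\Delta=\{|z_n-x_n|<r_n/5,\ n\in I\}$. The set of data in $\Delta$ that have such a solution is non-empty and closed. It is open by \eqref{eq:lip} with $\tilde z=x$ and the implicit function theorem. So the solution exists, is unique and is holomorphic on $\Delta$. Let $M'\to\infty$, using Montel's theorem.

The conductances $J_{nm}h_nh_m$ are bounded, hence recurrent. So the maximum principle holds for bounded subharmonic functions on the half-line, and \eqref{eq:lip} holds there too. This gives (2), and reality. For the rest of (3), take $\tilde z=\bar z$. Then $F[z_n,\bar z_n]>0$, so $(-\im z)_+/h$ is bounded and subharmonic. It vanishes on $I$, hence everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rational}}
Apply Lemma~\ref{lem:tail} at both ends. Let $\mathcal I$ be the union of the two windows, and $K$ the smallest interval that contains them. The equations at the sites of $K$ define an analytic subset $Z$ of the open set $U\subset(\C\setminus E)^K$ on which the window data lie in their polydisks. Here $E$ is the exceptional set of $F$. The set $Z$ contains the arc $x(s)$, $0\le s\le1$.

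At a point of this arc, difference quotients of leaves give a positive solution $\xi$ of the linearized equations, with $\xi_0=1$. It spans the kernel. Indeed, given another real solution, add a multiple of $\xi$ so that the sum is non-negative on $K$ and has a zero there. Its tails are non-negative, by differentiating Lemma~\ref{lem:tail}(3). So it vanishes by the strong maximum principle.

Thus $Z$ is, near the arc, a complex curve parameterized by $z_0$, with $dz_n/dz_0=\xi_n$. Along the arc $\int\xi_n\,dx_0=\ell_n$. So we can choose $s\in[0,1]$ with
\begin{equation}\label{eq:xi}
\sum_{n\in\mathcal I}\xi_n/\ell_n\le2N/\ell_0 .
\end{equation}

Repeat the construction of Section~\ref{sec:surface} for this $Z$, with $Z^+=\{\im z>0\text{ on }K\}$. Start Brownian motion at the point with $z_0=x_0(s)+i\varepsilon$, where $\varepsilon$ is small depending on $R$. There are finitely many coordinates, so $z(t)$ converges almost surely.

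A Brownian motion started at height $v$ travels a distance $\varrho$ before hitting $\R$ with probability at most $Cv/\varrho$. By \eqref{eq:xi} and Lemma~\ref{lem:tail}(1), the limit of $z(t)$ lies in $U$ except with probability at most $C\varepsilon/R$. When it lies in $U$, its tails have non-negative imaginary part, and the proof of Lemma~\ref{lem:exit} shows that it is real.

On the other hand, $F$ is not a Pick function. So $\im F<0$ on some disk $\Omega\subset\HH$. By the equation at $n=0$, the process $z_0(t)$ never enters $\Omega$. A Brownian motion from $x_0(s)+i\varepsilon$ meets $\Omega$ before $\R$ with probability at least $c\varepsilon$. On this event the limit of $z_0(t)$ is not real. Therefore
\[
c\varepsilon\le C\varepsilon/R .
\]
The constants $c,C>0$ do not depend on $R$. For large $R$ this is a contradiction. \qed

\section{Final comments}
For ferromagnetic harmonic chains, the splitting of separatrices is decided by the analytic continuation of the force. No Melnikov sum or Stokes constant has to be computed.

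Some questions remain. The method gives no explicit lower bound for the depinning force, and it does not show that the intersections are transverse. Theorem~\ref{thm:rational} is proved only for finite range; in infinite range we have not treated heteroclinic solutions asymptotic to degenerate non-constant periodic states. Finally, Example~\ref{ex:bog} shows that anharmonic models, such as the Heisenberg chain of \cite{LL}, need a further hypothesis.

\appendix
\section{Spreading near a degenerate well}
We prove Lemma~\ref{lem:spread}. Write $T=T_\varepsilon$, and let $y_n\le\varepsilon$. The Neumann series gives $g\in\ell^1$, $g\ge0$, that vanishes outside $T$ and satisfies $(L+\mu)g=e_n$ on $T$. Since $\mu>0$, the maximum principle holds for bounded sequences. It gives $g\le g_n$ and $v\ge v_ng/g_n$. Hence
\begin{equation}\label{eq:A1}
v_n\le\frac{g_n}{\|g\|_1}\sum_{m\in T}v_m .
\end{equation}

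Let $(\nabla g)_m=g_{m+1}-g_m$. The gcd condition gives $\|\nabla g\|_2^2\le C\langle Lg,g\rangle\le Cg_n$. As in the proof of Nash's inequality,
\[
g_n^2\le2\|g\|_2\|\nabla g\|_2\le C\,(g_n\|g\|_1)^{1/2}g_n^{1/2}.
\]
So $g_n\le C\|g\|_1^{1/2}$.

To bound $\|g\|_1$ from below, use $\varphi=(1-y/(2\varepsilon))_+$, which vanishes outside $T$. For $m\in T$,
\[
(L\varphi)_m\le-\frac{(Ly)_m}{2\varepsilon}=\frac{V'(x_m)}{2\varepsilon}\le C_0\varepsilon^2\le\mu .
\]
Therefore $\frac12\le\varphi_n=\langle g,(L+\mu)\varphi\rangle\le2\mu\|g\|_1$. It follows that $g_n/\|g\|_1\le C\sqrt\mu$, and \eqref{eq:A1} gives the lemma. \qed

\end{document}
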